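\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\mf}{\underline{\omega}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
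\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}\newcommand{\bI}{\overline{\mathscr{I}}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Transformation laws over an arbitrary base]{Transformation laws of theta functions over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the algebraic transformation law of theta functions for every symmetric non-degenerate line bundle on a polarizable abelian scheme over an arbitrary base. Inseparable polarizations, characteristic $2$ and line bundles of any index are allowed. The metaplectic gerbe and the Weil bundle are shown to come from a stack of finite flat theta groups over $\ZZ$. This extends a theorem of Candelori, which concerns ample, totally symmetric line bundles of invertible degree, and gives the extension to higher direct images that he proposed.
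\end{abstract}
\maketitle

\section{Introduction}

Once the factor $\det(C\tau+D)^{1/2}$ is removed, the metaplectic group acts on theta series through a finite group of constant matrices. Geometrically, let $\cL$ be a symmetric ample line bundle on a family $\pi:A\to S$ of complex abelian varieties with Hodge bundle $\mf$. Then $\pi_*\cL\otimes\mf^{1/2}$ can be recovered from points of finite order. Candelori \cite[Thm.~4.2.1]{C2} made this into an algebraic theorem, using Mumford's theta groups \cite{Mu1} and the theta multiplier bundle constructed in \cite{C1} following Deligne. His isomorphism is
\begin{equation}\label{eq:cand}
\cV(\delta)\otimes\mathrm{Des}^*\mf_\Theta^{-1/2}\simeq\pi_*\cL,
\qquad\text{or}\qquad
\cW_{g,\delta}^\vee\otimes\mf^{-1/2}\simeq\pi_*\cL,
\end{equation}
where $\cV(\delta)$ is the Schr\"odinger representation, $\mf_\Theta^{1/2}$ is a bundle of half-forms and $\cW_{g,\delta}$ is the Weil bundle. Here $\cL$ is relatively ample and totally symmetric, and its degree $d$ is invertible on $S$. Since $d$ is even, characteristic $2$ is always excluded. The introduction to \cite{C2} proposes an extension to non-degenerate line bundles, with a higher direct image on the right.

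In this article we remove these restrictions. We consider a stack $\sG$ over $\Spec\ZZ$ whose objects are finite flat theta groups with an involution. On it we construct a $\mu_2$-gerbe $\sG_{1/2}$ carrying a vector bundle $\cW$. Our main result (Thm.~\ref{thm:main}) applies to any polarizable abelian scheme $A$ over any scheme $S$, and to any normalized, symmetric, non-degenerate $\cL$, of index $i$. It identifies the pull-back of $\sG_{1/2}$ along the theta group $G(\cL^4)$ with the gerbe of square roots of $\mf$, and it gives an isomorphism
\begin{equation}\label{eq:intro}
\cW(\cL)^\vee\otimes\mf^{-1/2}\simeq R^i\pi_*\cL .
\end{equation}
Here $\cW(\cL)$ is obtained from $\cW$ by means of the descent datum for $\cL^4=[2]^*\cL$. Thus $(R^i\pi_*\cL)^{\otimes2}\otimes\mf$ depends only on the group scheme $G(\cL^4)$, its involution and this descent datum. For ample $\cL$ the isomorphism is canonical, and over $\CC$ it is the classical transformation law. The exponent $4$ cannot be replaced by $2$.

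Earlier results valid in all characteristics concern the determinant of \eqref{eq:intro}. The bundle $\Delta(\cL)=(\det\pi_*\cL)^2\otimes\mf^{d}$ is torsion by work of Moret-Bailly \cite{MB} and Faltings--Chai \cite{FC}. Its order was bounded over $\CC$ by Moret-Bailly \cite{MB2} and Kouvidakis \cite{Ko}, and in general by Polishchuk \cite{Po1} and Maillot--R\"ossler \cite{MR}, who obtained the optimal uniform bound $12$. These theorems trivialize a power of $\Delta(\cL)$ but do not describe the vector bundle. On the side of representation theory, Polishchuk \cite{Po2} constructed Schr\"odinger representations of symmetric theta group schemes of odd order, and Shin \cite{Sh} constructed Weil representations from non-degenerate line bundles over general bases. Our concern is the comparison with the Hodge bundle.

In Section~\ref{sec:links} we introduce \emph{links}, which are certain homomorphisms between the theta groups of two different abelian schemes. The main point is a smoothness property of their moduli, valid in every characteristic (Prop.~\ref{prop:smooth}). In Section~\ref{sec:triv} we show that a link of degree one identifies the two bundles $(\pi_*\cL)^{\otimes 2}\otimes\mf$. Zarhin's trick \cite{Za}, applied to seven copies of one abelian scheme and one copy of the other, reduces this to principal polarizations without raising anything to a power. There we compute in a Picard group, in the manner of \cite{Po1} and \cite{C1}. Section~\ref{sec:weil} constructs the Weil bundle and treats arbitrary index. For this we adapt the periodicity argument of \cite[I.5.1]{FC} and \cite[\S2]{Po1}, and combine it with Dirichlet's theorem on primes in ray classes.

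Two questions remain open when $\cL$ is not ample. The proof uses an auxiliary polarization, and we do not show that the isomorphism is independent of it. We also do not treat abelian schemes without a polarization. Over a normal noetherian base there are no such abelian schemes \cite[I.1.10]{FC}.

\subsection{Notation}
Abelian schemes have constant relative dimension $g\geq1$. The dual of $A$ is $A^t$, the Poincar\'e sheaf is $\cP$, and the Hodge bundle is $\mf_A=\det e^*\Omega^1_{A/S}$. A sheaf on $A$ is \emph{normalized} if it is trivialized along the zero section $e$. ``Locally'' refers to the fppf topology. Powers of invertible sheaves are tensor powers. Homomorphisms of theta groups are required to be the identity on $\GG_m$.

\section{Theta groups and links}\label{sec:links}

\subsection{}\label{ss:facts}
Let $\cL$ be a normalized invertible sheaf on $\pi:A\to S$. Assume it is \emph{non-degenerate}, that is, $\phi_\cL:A\to A^t$ is an isogeny, say of degree $d^2$. The theta group $G(\cL)$ is a central extension of $K(\cL)=\ker\phi_\cL$ by $\GG_m$. Its commutator pairing is perfect and depends only on $\phi_\cL$. The sheaves $R^j\pi_*\cL$ vanish except for one value $j=i$, the \emph{index}, which is locally constant and which we assume constant. The sheaf $\cJ(\cL)=R^i\pi_*\cL$ is locally free of rank $d$, commutes with base change, and is a representation of $G(\cL)$ of weight one. We use the following facts, none of which requires $d$ to be invertible (\cite[\S\S16, 23]{Mu2}, \cite[V.2.4, V.3, VI.1]{MB}).

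(a) Let $G$ be a central extension by $\GG_m$ of a finite locally free commutative group scheme of order $d^2$, with perfect commutator pairing. Let $\cV,\cF$ be locally free representations of weight one, with $\cV$ of rank $d$. Then $\sHom_G(\cV,\cF)$ is locally free, and $\cV\otimes\sHom_G(\cV,\cF)\to\cF$ is an isomorphism.

(b) A \emph{level subgroup} $\widetilde Z\subset G(\cL)$ is a lift of a finite locally free subgroup $Z\subset K(\cL)$. It defines a descent $\cM$ of $\cL$ to $A/Z$. The group $G(\cM)$ is the centralizer of $\widetilde Z$ modulo $\widetilde Z$, and $\cJ(\cM)=\cJ(\cL)^{\widetilde Z}$. For $i>0$ the last formula follows from the \v{C}ech spectral sequence of $A\to A/Z$. Moreover $\mf_A\otimes\mf_{A/Z}^{-1}$ is the fiber at zero of the relative dualizing sheaf of $A\to A/Z$. By base change it is the fiber at zero of the dualizing sheaf of $Z/S$, so it depends only on $Z$.

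(c) If $\cL$ is symmetric, its symmetry induces an involution $\delta_{-1}$ of $G(\cL)$ covering $[-1]$. The descent along a $\delta_{-1}$-stable level subgroup is symmetric, with the induced involution. On $A[2]$ the symmetry is multiplication by a function $e_*^\cL:A[2]\to\mu_2$, which is multiplicative in $\cL$. If $\tilde z$ lies above $z\in A[2]\cap K(\cL)$, then $\delta_{-1}(\tilde z)=e_*^\cL(z)\tilde z$. For the sheaf defined by $\eta\in A^t[2]$, the function $e_*$ is the Weil pairing with $\eta$ (cf.\ \cite[\S2]{Mu1}).

\subsection{}
It is convenient to treat first the sheaves which are locally fourth powers.

\begin{definition}
A \emph{pair} $X=(A,\lambda)$ is an abelian scheme with an isogeny $\lambda:A\to A^t$ such that $\lambda^t=\lambda$. It is \emph{polarized} if $\lambda$ is a polarization. We put
\[
\cL_X=(1,2\lambda)^*\cP,\qquad G_X=G(\cL_X),\qquad \cJ_X=\cJ(\cL_X),\qquad \mf_X=\mf_A .
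\]
\end{definition}

We have $\phi_{\cL_X}=4\lambda$, so $K_X:=K(\cL_X)$ contains $A[4]$. The sheaf $\cL_X$ is the square of a symmetric sheaf, so $\delta_{-1}$ is the identity above $A[2]$. If $\lambda=\phi_\cL$ with $\cL$ normalized and symmetric, then $\cL_X=\cL^4=[2]^*\cL$.

\begin{lemma}\label{lem:recog}
Let $Y=(B,\nu)$ be a pair. Let $\cM$ be a normalized, symmetric, non-degenerate sheaf on an abelian scheme $A$ of the same dimension. If there is a homomorphism $G_Y\to G(\cM)$ commuting with $\delta_{-1}$, then $\cM\simeq\cL_X$ for a unique pair $X=(A,\lambda)$.
\end{lemma}

\begin{proof}
The induced map $K_Y\to K(\cM)$ preserves commutator pairings, so it is a closed immersion. Comparing orders, it maps $B[4]$ onto $A[4]$ and $B[2]$ onto $A[2]$. Hence $\phi_\cM=4\lambda$ for a unique $\lambda$, which is symmetric, and $e_*^\cM=1$. The sheaf $\cM\otimes\cL_X^{-1}$ is defined by a point $\eta\in A^t[2]$. Its function $e_*$ is trivial, so $\eta=0$ by \ref{ss:facts}(c).
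\end{proof}

\subsection{}
From now on $q$ denotes a squarefree positive integer prime to $6$.

\begin{definition}
Let $Y,X$ be pairs of the same dimension, with $|K_Y|$ prime to $q$. A \emph{$q$-link} $u:Y\to X$ is a homomorphism $G_Y\to G_X$ commuting with $\delta_{-1}$, whose induced map $\bar u:K_Y\to K_X$ satisfies
\[
K_X=\bar u(K_Y)\times C\quad\text{with } qC=0 .
\]
We write $|C|=c^2$ and call $c$ the \emph{degree} of $u$.
\end{definition}

Thus $c$ divides a power of $q$, and a $1$-link is an isomorphism of theta groups with involution. For a link $u$ of degree $c$ we define
\[
\cU(u)=\sHom_{G_Y}(\cJ_Y,\cJ_X),\qquad
\cN(u)=(\det\cU(u))^{2}\otimes(\mf_X\otimes\mf_Y^{-1})^{c}.
\]
By \ref{ss:facts}(a), $\cU(u)$ is locally free of rank $c$ and $\cJ_X=\cJ_Y\otimes\cU(u)$. If $v:Y'\to Y$ is a $1$-link, then $\cU(uv)=\cU(u)\otimes\cU(v)$, and therefore
\begin{equation}\label{eq:comp}
\cN(uv)=\cN(u)\otimes\cN(v)^{c}.
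\end{equation}
Let $d_X$ be the rank of $\cJ_X$, and put $\Delta_X=(\det\cJ_X)^2\otimes\mf_X^{d_X}$. Taking determinants gives
\begin{equation}\label{eq:det}
\cN(u)^{d_Y}\simeq\Delta_X\otimes\Delta_Y^{-c}.
\end{equation}

\subsection{}\label{ss:moduli}
Let $\sA_{g,d}$ be the stack over $\ZZ$ of polarized pairs with $\deg\lambda=d^2$. Let $\sA^{(q)}_{g,d}$ be the closed substack on which the part of $\ker\lambda$ at the primes dividing $q$ is killed by $q$. We quote three results.

(a) $\sA_{g,d}$ is smooth over $\ZZ[1/d]$, and it is flat over $\ZZ$ by theorems of Mumford and Norman--Oort (\cite{NO}; see also \cite{dJ}).

(b) At a prime $p\mid q$, the stack $\sA^{(q)}_{g,d}$ is a Siegel moduli stack of parahoric level. It is flat over $\ZZ_{(p)}$ with reduced special fiber, by \cite[Thm.~2.1]{Go} and the local model diagram of \cite{RZ}.

(c) $\Delta_X$ is a torsion element of $\Pic(\sA_{g,d})$ (\cite[I.5.1]{FC}, \cite[Thm.~0.1 and Remark~1 after Thm.~0.2]{Po1}).

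Over $\ZZ[1/q]$ the substack $\sA^{(q)}_{g,d}$ is open, so it is flat over all of $\ZZ$. If $d$ divides a power of $q$, it also has reduced fibers and smooth generic fiber, and is therefore normal.

Fix $g,d,q,c$, with $d$ prime to $q$ and $c$ dividing a power of $q$. Let $\sI=\sI_{g,d,q,c}$ be the stack of $q$-links $u:Y\to X$ of degree $c$, where $Y=(B,\nu)\in\sA_{g,d}$ and $X=(A,\lambda)\in\sA^{(q)}_{g,dc}$. Let $\bI$ be the stack of triples $(Y,X,\bar u)$, where $\bar u$ is a symplectic isomorphism of $K_Y$ onto the prime-to-$q$ part of $K_X$. It is affine and of finite presentation over $\sA_{g,d}\times\sA^{(q)}_{g,dc}$.

\begin{lemma}\label{lem:torsor}
The map $\sI\to\bI$ is a torsor under $B[2]$, acting by inner automorphisms of $G_Y$. The sheaf $\cN(u)$ descends to a torsion invertible sheaf $\overline\cN$ on $\bI$.
\end{lemma}

\begin{proof}
The Baer difference of $\bar u^*G_X$ and $G_Y$ is a commutative extension of $K_Y$ by $\GG_m$, so it splits locally. Thus $\bar u$ lifts locally to a homomorphism $u$, unique up to a character of $K_Y$. We have $\delta_{-1}u\delta_{-1}=u\chi$ for a character $\chi$, which is trivial on $K_Y[2]=B[2]$. The lift $u\psi$ commutes with $\delta_{-1}$ exactly when $\psi^2=\chi$. By Cartier duality this equation is locally solvable. Its solutions form a torsor under the characters killed by $2$, which the commutator pairing identifies with $B[2]$.

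A point of $B[2]$ has locally a lift $\tilde z\in G_Y$ with $\tilde z^2=1$, unique up to $\mu_2$. These lifts commute with each other, because $B[4]\subset K_Y$ forces $B[2]$ to be isotropic. The map $h\mapsto h\circ\tilde z$ identifies $\cU(u)$ with $\cU(u\circ\mathrm{Ad}\,\tilde z)$. On the square of the determinant it is independent of the choice of $\tilde z$, and so it defines a descent datum on $\cN(u)$. Finally $\cN(u)$ is torsion on $\sI$ by \eqref{eq:det} and (c). Taking norms along $\sI\to\bI$ shows that $\overline\cN$ is torsion.
\end{proof}

\begin{proposition}\label{prop:smooth}
The projection $\bI\to\sA^{(q)}_{g,dc}$, $(Y,X,\bar u)\mapsto X$, is smooth.
\end{proposition}

\begin{proof}
Let $R$ be a local Artin ring with algebraically closed residue field $k$, and let $R_0=R/I$ with $I\simeq k$. Given $X$ over $R$ and $(Y_0,\bar u_0)$ over $R_0$, we must lift $(Y_0,\bar u_0)$. If $|K_{Y_0}|$ is invertible in $k$, then $Y_0$ lifts by (a), and $\bar u_0$ lifts because the groups involved are \'etale. So we may assume that $c$ is invertible in $k$.

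Let $D_0$ be the quotient of $A_0\times B_0$ by the graph of $\bar u_0$. Both $A_0$ and $B_0$ embed in $D_0$. Call the first embedding $j_0$. The graph is isotropic for $\cL_{X_0}^{-1}\boxtimes\cL_{Y_0}$, so this sheaf descends locally to $D_0$. Hence $(-4\lambda_0)\times4\nu_0$ descends to an isogeny $\rho_0:D_0\to D_0^t$. It has degree $c^2$ and is therefore \'etale. The normalized sheaves inducing $\rho_0$ form a torsor under the smooth group $D_0^t$, so $\rho_0=\phi_{\cM_0}$ for some $\cM_0$ defined over $R_0$.

We first lift $(D_0,j_0,\cM_0)$, using the deformation theory of \cite[\S2]{Oo}. Put $H=H^1(D_k,\cO)$ and $\mathfrak t=\mathrm{Lie}\,D_k$. The restriction $H\to H^1(A_k,\cO)$ is surjective, since the dual of a closed embedding is smooth. Let $H'$ be its kernel. The lifts $D$ of $D_0$ form a torsor under $H\otimes\mathfrak t$. The obstruction to extending $j_0$ to a homomorphism $j:A\to D$ lies in $(H/H')\otimes\mathfrak t$, and changing $D$ by $\xi$ changes it by the image of $\xi$. So we can choose $D$ such that $j$ exists, and we remain free to change $D$ by elements of $H'\otimes\mathfrak t$.

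The obstruction $o$ to lifting $\cM_0$ lies in $H^2(D_k,\cO)=\bigwedge^2H$. The sheaf $j_0^*\cM_0$ differs from $\cL_{X_0}^{-1}$ by a point of $A_0^t$, so it lifts to $A$. Therefore $o$ dies in $\bigwedge^2(H/H')$, that is, $o\in H'\wedge H$. Changing $D$ by $h\otimes t$ changes $o$ by the cup product with $c_1(\cM_k)$, which is $\pm h\wedge d\rho_k(t)$. As $d\rho_k:\mathfrak t\to H$ is bijective, a change by $H'\otimes\mathfrak t$ makes $o$ vanish. We obtain $(D,j,\cM)$ over $R$. Put $\rho=\phi_\cM$. By rigidity $j^t\rho j=-4\lambda$.

The group scheme $\ker(j^t\rho)$ is smooth and proper of relative dimension $g$, and $B_0$ is an open and closed subscheme of its reduction. Let $B$ be the corresponding open subscheme. It is an abelian scheme lifting $B_0$. Let $\psi:B\to B^t$ be the homomorphism induced by $\cM|_B$. The pull-back of $\rho$ under the sum map $A\times B\to D$ is $(-4\lambda)\times\psi$. So the kernel of the sum map is a finite flat isotropic subgroup of $K_X\times\ker\psi$. Its projection to $\ker\psi$ is an isomorphism modulo $I$, hence an isomorphism. The kernel is thus the graph of a symplectic map $\bar u:\ker\psi\to K_X$ lifting $\bar u_0$. By comparing orders, $\bar u$ is an isomorphism onto the prime-to-$q$ part of $K_X$. This part contains $A[4]$, so $\ker\psi$ contains $B[4]$. Hence $\psi=4\nu$ for a polarization $\nu$ lifting $\nu_0$, and $((B,\nu),\bar u)$ is the required lift.
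\end{proof}

In particular $\sI$ is flat over $\sA^{(q)}_{g,dc}$, hence over $\ZZ$, and its generic fiber is smooth.

\subsection{Analytic Theory}\label{ss:an}
Let $X$ be a holomorphic family of polarized pairs. Choose locally a symplectic basis of $H_1(A,\QQ)$ for the Riemann form of $\cL_X$. This gives a period matrix $\tau\in\mathfrak h_g$ and coordinates $z$ on $\mathrm{Lie}\,A$. It identifies $\cJ_X$ with the span of the theta series
\[
\vartheta_\varphi(z,\tau)=\sum_{n\in\QQ^g}\varphi(n)\,e^{\pi i\,n^t\tau n+2\pi i\,n^tz}.
\]
Here $\varphi$ runs through a fixed finite-dimensional space of locally constant, compactly supported functions on the finite ad\`eles. The group $G_X$ acts through this space.

We use the classical transformation law (\cite{We}, \cite[\S8]{Mu3}, \cite[\S8.6]{BL}). A change of symplectic basis replaces the sections $\vartheta_\varphi$ by constant linear combinations of them, multiplied by $\det(C\tau+D)^{1/2}$. It divides $dz=dz_1\wedge\dots\wedge dz_g$ by $\det(C\tau+D)$. So the sections $\vartheta_\varphi\otimes\vartheta_{\varphi'}\otimes dz$ span a well-defined local system in $\cJ_X^{\otimes2}\otimes\mf_X$. Its monodromy is finite, because theta series are modular for a congruence subgroup.

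For a family of links $u:Y\to X$, the sheaf $\cU(u)$ has a local basis $h_1,\dots,h_c$ of maps with constant matrices in bases of theta series. We call a section of $\cN(u)^r$ \emph{horizontal} if it is locally a constant multiple of the $r$-th power of
\[
(h_1\wedge\dots\wedge h_c)^2\otimes(dz_X/dz_Y)^c .
\]
By the transformation law, this notion does not depend on the choices. It is compatible with \eqref{eq:comp} and with products of pairs. It is also compatible with the identifications of \ref{ss:facts}(b), since a rational symplectic basis can be transported along an isogeny.

\begin{lemma}\label{lem:conn}
Let $Y$ be a polarized pair over $\CC$. The complex stack of $1$-links $Y'\to Y$, with $Y'$ polarized, is connected.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the period lattice of $Y$, with the Riemann form of $\cL_Y$. The stack in question is a torsor over $[\Sp(\Lambda)\backslash\mathfrak h_g]$ under the group of $1$-links $Y\to Y$. By Lemma~\ref{lem:torsor}, this group is an extension of $\Sp(K_Y)$ by $K_Y[2]$. The monodromy surjects onto $\Sp(K_Y)=\Sp(\Lambda^\vee/\Lambda)$ by \cite{Br}. For an elliptic curve with a sheaf of even degree $m$, the group $\Gamma(m)$ acts through $\Gamma(m)/\Gamma(m,2m)$, which has order $4$ \cite[Prop.~2.8.2]{C2}. Applying this to each factor of a product of elliptic curves shows that the monodromy contains $K_Y[2]$.
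\end{proof}

\section{Trivializations along links}\label{sec:triv}

\subsection{}
In this section all pairs are polarized. We prove the following.

\begin{theorem}\label{thm:triv}
\textup{(i)} There is a unique rule, compatible with base change, which assigns to each $1$-link $u$ a trivialization $t(u)$ of $\cN(u)$, such that $t(\id)=1$ and $t$ is horizontal over $\CC$. It satisfies $t(uv)=t(u)t(v)$.

\textup{(ii)} Fix $g,q,c$. There are a power $r$ of $q$ and trivializations $t_r(u)$ of $\cN(u)^r$, defined for all $q$-links of degree $c$ in dimension $g$ and compatible with base change, such that
\[
t_r(uv)=t_r(u)\,t(v)^{cr}\quad\text{for every $1$-link } v .
\]
\end{theorem}

\subsection{}
Suppose first that $d=1$ and $g\geq3$, and that $\bI$ is not empty. Over $\CC$, the pair $Y$ has a unimodular period lattice $\Lambda$. The period lattice $\Lambda'$ of $X$, with the Riemann form of $\lambda$, has $\Lambda'^\vee/\Lambda'$ of order $c^2$ and killed by $q$. Since $q$ is squarefree, this determines $\Lambda'$ up to isomorphism. Fix a symplectic isomorphism $\Lambda/4\Lambda\simeq\Lambda'/4\Lambda'$. As $\Sp_{2g}(\ZZ)\to\Sp_{2g}(\ZZ/4)$ is onto, we have
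\[
\bI^{\rm an}_\CC=[\Gamma\backslash(\mathfrak h_g\times\mathfrak h_g)],\qquad
\Gamma=\{(\gamma,\gamma')\in\Sp(\Lambda)\times\Sp(\Lambda'):\gamma\equiv\gamma'\bmod 4\}.
\]
By the Koecher principle, applied in each variable, holomorphic functions on this quotient and on its connected finite covers are constant.

\begin{lemma}\label{lem:char}
Every character of $\Gamma$ of finite order is killed by a power of $q$.
\end{lemma}

\begin{proof}
Let first $q=1$. Write $T_v$ for the transvection along a primitive vector $v\in\Lambda$. The $T_v$ generate $\Sp_{2g}(\ZZ)$, and the $T_v^4$ generate the principal congruence subgroup of level $4$ \cite[Satz~10]{Me}. So $\Gamma$ is generated by two families, $(T_v,T_v)$ and $(1,T_v^4)$. The elements of each family are conjugate in $\Gamma$. If $v_1,v_2,v_3$ are part of a basis of a Lagrangian summand of $\Lambda$, then
\[
T_{v_1}T_{v_2}T_{v_3}T_{v_1+v_2+v_3}=T_{v_1+v_2}T_{v_1+v_3}T_{v_2+v_3},
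\]
and all the factors commute. The image $x$ of either family in the abelianization thus satisfies $4x=3x$. Hence $\Gamma$ is perfect.

In general, the congruence subgroup property \cite[Thm.~14.1]{BMS} and strong approximation identify the profinite completion of $\Gamma$ with a product $\prod_\ell\Gamma_\ell$ over all primes. Here $\Gamma_\ell=\Sp(\Lambda\otimes\ZZ_\ell)\times\Sp(\Lambda'\otimes\ZZ_\ell)$ for odd $\ell$, and $\Gamma_2$ is the corresponding fiber product modulo $4$. For $\ell\nmid q$, the group $\Gamma_\ell$ is the same as in the case $q=1$, so it has no non-trivial continuous character. For $\ell\mid q$, it has a normal pro-$\ell$ subgroup whose quotient is a product of groups $\Sp_{2a}(\mathbb F_\ell)$. These are perfect because $\ell\geq5$.
\end{proof}

\begin{proposition}\label{prop:principal}
If $d=1$ and $g\geq3$, there is a power $r$ of $q$ such that $\cN(u)^r$ is trivial on $\sI$, with a trivialization that is horizontal over $\CC$.
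\end{proposition}

\begin{proof}
By Prop.~\ref{prop:smooth} and \S\ref{ss:moduli}, the stack $\bI$ is normal and flat over $\ZZ$, with reduced fibers. By Lemma~\ref{lem:torsor}, some power $\overline\cN^{\,n}$ has a trivialization $s$. The $n$-th roots of $s$ form a $\mu_n$-torsor, which over $\CC$ is given by a character of $\Gamma$. By Lemma~\ref{lem:char} there is a power $r$ of $q$ such that $\overline\cN^{\,r}$ is trivial on $\bI_\CC$. Global functions on $\bI_\CC$ are constant. Hence $H^0(\bI_\QQ,\overline\cN^{\,r})$ is one-dimensional, spanned by a nowhere vanishing section $t$, and $t^n=a\,s^r$ for some $a\in\QQ^\times$.

At the generic point of any component of the fiber above a prime $p$, the local ring is a discrete valuation ring with uniformizer $p$. The order of $t$ there is $v_p(a)/n$, an integer which does not depend on the component. After multiplying $t$ by a rational number, all these orders are zero. By normality $t$ then trivializes $\overline\cN^{\,r}$ on $\bI$, and we pull it back to $\sI$.

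Each component of $\sI_\CC$ has a connected finite cover on which there is a non-zero horizontal section. The quotient of $t$ by this section is constant, so $t$ is horizontal.
\end{proof}

\subsection{}
Now let $g$ and $d$ be arbitrary, and let $u:Y\to X$ be an object of $\sI$, with $Y=(B,\nu)$. Put $m=d^2$, so that $m\nu^{-1}$ is a homomorphism. By the four squares theorem there is an integral $4\times4$ matrix $Q$ with $Q^tQ=(m-1)I$. Following Zarhin, put $B^\sharp=(B^t)^4\times B^4$ and
\[
f=\begin{pmatrix}\nu&0\\-Q&1\end{pmatrix}:B^4\times B^4\to B^\sharp,\qquad
\nu^\sharp=\begin{pmatrix}m\nu^{-1}&Q^t\\ Q&\nu\end{pmatrix}:B^\sharp\to(B^\sharp)^t .
\]
Multiplying the matrices shows that $f^t\nu^\sharp f$ is the product polarization of $Y^8$. Comparing degrees, $Y^\sharp=(B^\sharp,\nu^\sharp)$ is principally polarized. The equality $f^*\cL_{Y^\sharp}=\cL_{Y^8}$ defines a $\delta_{-1}$-stable level subgroup $\widetilde Z\subset G_{Y^8}$ above $Z=\ker f$.

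Consider the $q$-link $u'=\id\times u:Y^7\times Y\to Y^7\times X$. The level subgroup $u'(\widetilde Z)$ defines a symmetric descent $\cM$ of $\cL_{Y^7\times X}$ to $(B^7\times A)/\bar u'(Z)$. Passing to centralizers, $u'$ induces a homomorphism $u^\sharp:G_{Y^\sharp}\to G(\cM)$ commuting with $\delta_{-1}$, and $K(\cM)\simeq K_{Y^\sharp}\times C$. By Lemma~\ref{lem:recog}, $\cM=\cL_{X^\sharp}$ for a polarized pair $X^\sharp$. We obtain a morphism
\[
\sI_{g,d,q,c}\longrightarrow\sI_{8g,1,q,c},\qquad u\longmapsto u^\sharp .
\]

By the K\"unneth formula, $\cJ_{Y^7\times X}=\cJ_{Y^8}\otimes\cU(u)$. Taking $\widetilde Z$-invariants gives $\cU(u^\sharp)=\cU(u)$. The two isogenies have kernels identified by $\bar u'$, so \ref{ss:facts}(b) gives $\mf_{X^\sharp}\otimes\mf_{Y^\sharp}^{-1}=\mf_X\otimes\mf_Y^{-1}$. Therefore
\begin{equation}\label{eq:zarhin}
\cN(u^\sharp)=\cN(u).
\end{equation}
This identification commutes with base change and preserves horizontal sections.

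\begin{proof}[Proof of Thm.~\ref{thm:triv}]
Prop.~\ref{prop:principal} in dimension $8g$, together with \eqref{eq:zarhin}, gives a horizontal trivialization $t_r(u)$ of $\cN(u)^r$ on $\sI$. For $q=1$ we have $r=1$, and we call the trivialization $t(u)$. Dividing it by the unit $t(\id_Y)$, which is locally constant over $\CC$, we arrange that $t(\id)=1$.

Consider the stack of composable links $Y'\xrightarrow{v}Y\xrightarrow{u}X$, where $u\in\sI$ and $v$ is a $1$-link. By Prop.~\ref{prop:smooth} and Lemma~\ref{lem:torsor} it is flat over $\sI$, hence over $\ZZ$, and its generic fiber is smooth. By \eqref{eq:comp} the quotient
\[
t_r(uv)\,t_r(u)^{-1}\,t(v)^{-cr}
\]
is a unit on this stack. Over $\CC$ it is locally constant, since all three sections are horizontal. It equals $1$ when $v=\id$. By Lemma~\ref{lem:conn} it equals $1$ on the complex fiber, and by flatness it equals $1$ everywhere. This proves the identities in (i) and (ii). The same argument, applied to the quotient of two rules as in (i), proves uniqueness.
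\end{proof}

\section{Weil bundles}\label{sec:weil}

\subsection{}
Let $\sG$ be the stack over $\ZZ$ whose objects over $S$ are the central extensions $G$ by $\GG_m$, equipped with an involution, that are locally isomorphic to $(G_Y,\delta_{-1})$ for some polarized pair $Y$. Its morphisms are the isomorphisms of extensions commuting with the involutions. The dimension of $Y$ is determined by $G$, since $K_Y[2]$ has order $4^g$.

For any pair $X$ put $\cT_X=\cJ_X^{\otimes2}\otimes\mf_X$, a representation of $G_X\times G_X$. A $1$-link $u:Y\to X$ gives $\cT_X=\cT_Y\otimes\cN(u)$. If both pairs are polarized, $t(u)$ therefore defines an equivariant isomorphism $\cT_Y\to\cT_X$. By Thm.~\ref{thm:triv}(i) these isomorphisms are compatible with composition. By fppf descent we get a locally free representation $\cT(G)$ of $G\times G$ for each object $G$ of $\sG$. It commutes with base change, and $\cT(G_Y)=\cT_Y$ for polarized $Y$.

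\begin{definition}
The \emph{metaplectic stack} $\sG_{1/2}$ classifies triples $(G,\cV,\kappa)$, where $G$ is an object of $\sG$, $\cV$ is a locally free representation of $G$ of weight one, and $\kappa:\cV^{\otimes2}\to\cT(G)$ is a $G\times G$-equivariant isomorphism. The \emph{Weil bundle} on $\sG_{1/2}$ is $\cW=\cV^\vee$.
\end{definition}

By \ref{ss:facts}(a), $\sG_{1/2}$ is a $\mu_2$-gerbe over $\sG$. An object of $\sG_{1/2}$ does not include an abelian scheme.

\subsection{}
We now pass to pairs of arbitrary index.

\begin{proposition}\label{prop:index}
Let $X=(A,\lambda)$ be a pair over $S$, and let $\mu$ be a polarization of $A$. Then $G_X$ is an object of $\sG$, and there is a $G_X\times G_X$-equivariant isomorphism $\cT(G_X)\simeq\cT_X$. These isomorphisms can be chosen compatibly with base change of $(A,\lambda,\mu)$.
\end{proposition}

The triples $(A,\lambda,\mu)$ are classified by an algebraic stack locally of finite type over $\ZZ$. It is enough to work over one connected component. So in the rest of this subsection $S$ is a connected, locally noetherian stack.

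\begin{lemma}\label{lem:approx}
For every integer $N_0\geq1$ there are an integer $q$ prime to $N_0$, a polarized pair $X'=(A,\lambda')$ on the same abelian scheme, and a $q$-link $w:X\to X'$ such that $\det\cU(w)$ is trivial.
\end{lemma}

\begin{proof}
Let $n\geq1$ kill $K_X$. After replacing $\mu$ by $n\mu$, we have $\mu=\lambda\alpha$ with $\alpha\in\End(A)$. The ring $\End(A)$ embeds in the endomorphism ring of a geometric fiber, and $\alpha$ is fixed by the Rosati involution of $\mu$. So $F=\QQ[\alpha]$ is a product of totally real fields. For $\beta\in\ZZ[\alpha]$ the homomorphism $\lambda\beta$ is symmetric. It is a polarization exactly when $\alpha^{-1}\beta$ is totally positive \cite[\S21]{Mu2}.

For $\gamma\in\ZZ[\alpha]$ put
\[
\cH_\gamma=(1,2\lambda\gamma)^*\cP,\qquad
\cL_\gamma=\cL_X\otimes[n]^*\cH_\gamma=\bigl(1,2\lambda(1+n^2\gamma)\bigr)^*\cP .
\]
The sheaves $\cH_\gamma$ are symmetric, and $\cH_{\gamma+\gamma'}=\cH_\gamma\otimes\cH_{\gamma'}$. Since $K_X\subset A[n]$, the sheaf $[n]^*\cH_\gamma$ is $K_X$-linearized. This gives a homomorphism $w_\gamma:G_X\to G(\cL_\gamma)$ commuting with $\delta_{-1}$.

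The group $G_X$ acts $\cO_A$-linearly on $[n]_*\cL_X$, with weight one. By \ref{ss:facts}(a), applied over the base $A$, we have $[n]_*\cL_X=\pi^*\cJ_X\otimes\cE$ with $\cE$ locally free. The projection formula gives $G_X$-equivariant isomorphisms
\begin{equation}\label{eq:E}
R^j\pi_*\cL_\gamma=\cJ_X\otimes R^j\pi_*(\cE\otimes\cH_\gamma)\qquad(j\geq0).
\end{equation}
Write $\Pic(S)$ additively. Let $f(\gamma)\in\Pic(S)$ be the class of $\det R\pi_*(\cE\otimes\cH_\gamma)$, and let $\chi(\gamma)$ be the Euler characteristic of $\cE\otimes\cH_\gamma$ on the fibers. The function $\chi$ is a polynomial of degree at most $g$. By \eqref{eq:E}, $R\pi_*\cE=\cO_S[-i]$, where $i$ is the index of $\cL_X$. So $f(0)=0$ and $\chi(0)=(-1)^i$.

\emph{Step 1: difference equations.} Choose a $\QQ$-basis $\gamma_1,\dots,\gamma_s$ of $F$, contained in $\ZZ[\alpha]$, such that each $\lambda\gamma_j$ is a polarization. Let $\Xi$ be the lattice that it spans. The sheaf $\cH_{\gamma_j}$ is relatively globally generated, and $\cB=\pi_*\cH_{\gamma_j}$ has rank $m=m_j\geq4^g>g+1$. The Koszul complex with terms $\pi^*\bigwedge^k\cB\otimes\cH_{\gamma_j}^{-k}$ is exact. Tensoring it with $\cE\otimes\cH_\gamma$ and taking the determinant of cohomology, we find
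\[
\sum_{k=0}^m(-1)^k\binom mk f(\gamma-k\gamma_j)
+\Bigl(\sum_{k=1}^m(-1)^k\binom{m-1}{k-1}\chi(\gamma-k\gamma_j)\Bigr)[\det\cB]=0 .
\]
The second sum is an $(m-1)$-th difference of $\chi$, so it vanishes. Thus the $m_j$-th difference of $f$ in the direction $\gamma_j$ is zero for every $j$. The same holds for $\chi$. A solution on $\Xi$ of these difference equations is determined by its values on any box with $m_j$ consecutive points in the direction $\gamma_j$. All its values lie in the subgroup generated by the values on that box.

\emph{Step 2: periodicity.} The function
\[
\Phi(\gamma)=2d_Xf(\gamma)+\chi(\gamma)[\Delta_X]
\]
satisfies the same equations. If all coordinates of $\gamma\in\Xi$ are large, then $X_\gamma=(A,\lambda(1+n^2\gamma))$ is polarized, and \eqref{eq:E} shows that $\Phi(\gamma)=[\Delta_{X_\gamma}]$. This class is torsion by \ref{ss:moduli}(c). So $\Phi$ takes torsion values on all of $\Xi$. Taking $\gamma=0$ shows that $\Delta_X$ is torsion, and it follows that $f$ takes torsion values on $\Xi$. These values generate a finitely generated, hence finite, group. The solutions of the difference equations with values in this group form a finite set, on which $\Xi$ acts by translation. So $f$ is invariant under a subgroup $\Xi'\subset\Xi$ of finite index. In particular $f=0$ on $\Xi'$.

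\emph{Step 3: choice of $\gamma$.} Let $N$ be a multiple of $6nN_0$ with $N\cO_F\subset n^2\Xi'$. Apply Dirichlet's theorem for ray classes in each factor of $F$. We find $\beta\in1+N\cO_F$ such that $\alpha^{-1}\beta$ is totally positive and each component of $\beta$ generates a prime ideal. Let $q$ be the product of the distinct rational primes below these ideals. Then $q$ is prime to $N$ and $q/\beta\in\cO_F$. Moreover $q/\beta\equiv q$ modulo $N\cO_F$, so $q/\beta\in\ZZ[\alpha]$. Hence $\ker\beta$ is killed by $q$.

Write $\beta=1+n^2\gamma$ with $\gamma\in\Xi'$, and put $X'=(A,\lambda\beta)$, a polarized pair. Since $\beta$ is the identity on $K_X$, we have $K_{X'}=K_X\times\ker\beta$. So $w=w_\gamma$ is a $q$-link. By \eqref{eq:E}, $\cU(w)=\pi_*(\cE\otimes\cH_\gamma)$ and the higher direct images vanish. The class of $\det\cU(w)$ is therefore $f(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:index}]
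Take $w:X\to X'$ as in Lemma~\ref{lem:approx}, and write $K_{X'}=K_X\times C$. Over $S[1/q]$ the group $C$ is \'etale, so locally it has a maximal isotropic subgroup $C_0$. Since $C_0$ has odd order, it has a unique $\delta_{-1}$-stable lift to a level subgroup of $G_{X'}$. The descent of $\cL_{X'}$ to $A/C_0$ is relatively ample, and $w$ identifies its theta group with $G_X$. By Lemma~\ref{lem:recog} this descent is $\cL_Y$ for a polarized pair $Y$. We can use two coprime values of $q$, so $G_X$ is an object of $\sG$ over all of $S$.

Consider the invertible sheaf $\cN_X=\sHom_{G_X\times G_X}(\cT(G_X),\cT_X)$. We must show that it is trivial. A locally defined $1$-link $u:Y\to X$, with $Y$ polarized, identifies $\cN_X$ with $\cN(u)$. Replacing $u$ by $uv$ changes this identification by $t(v)$. Let $c$ be the degree of $w$. The composite $wu$ is a $q$-link between polarized pairs, and by \eqref{eq:comp}
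\[
\cN(wu)=\cN(w)\otimes\cN_X^{c}.
\]
By Thm.~\ref{thm:triv}(ii), the local trivializations $t_r(wu)$ agree on overlaps. They therefore trivialize $\cN(w)^r\otimes\cN_X^{cr}$ on $S$. But $\cN(w)=(\det\cU(w))^2$ is trivial, because $X$ and $X'$ have the same abelian scheme. So $\cN_X$ is killed by $cr$, which divides a power of $q$. Repeating the argument with a second value of $q$, prime to the first, shows that $\cN_X$ is trivial.
\end{proof}

\subsection{}
Let $\cL$ be a normalized, symmetric, non-degenerate sheaf on $A$. The isomorphism $\cL^4=[2]^*\cL$ defines a level subgroup $\widetilde{A[2]}\subset G(\cL^4)$. If $G(\cL^4)$ is an object of $\sG$, we define a vector bundle $\cW(\cL)$ on $S\times_\sG\sG_{1/2}$ by
\[
\cW(\cL)^\vee=\cV^{\widetilde{A[2]}} .
\]
This is a representation of $G(\cL)$, and it depends only on $(G(\cL^4),\delta_{-1},\widetilde{A[2]})$. Let $S_{1/2}\to S$ be the $\mu_2$-gerbe of square roots of $\mf_A$, with tautological root $\mf^{1/2}$.

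\begin{theorem}\label{thm:main}
Let $S$ be any scheme, and let $\pi:A\to S$ be an abelian scheme admitting a polarization $\mu$. Let $\cL$ be a normalized, symmetric, non-degenerate invertible sheaf on $A$, of index $i$. Then $G(\cL^4)$ is an object of $\sG$. There is an isomorphism of $\mu_2$-gerbes $S_{1/2}\simeq S\times_\sG\sG_{1/2}$, and over it a $G(\cL)$-equivariant isomorphism
\[
\cW(\cL)^\vee\otimes\mf^{-1/2}\xrightarrow{\ \simeq\ }R^i\pi_*\cL .
\]
These can be chosen compatibly with base change of $(A,\cL,\mu)$. If $\cL$ is relatively ample, they are canonical and do not involve $\mu$. If $\cL=\cL_X$ for a pair $X$, the same statements hold with $G(\cL)$ in place of $G(\cL^4)$ and $\cW$ in place of $\cW(\cL)$.
\end{theorem}

\begin{proof}
Let $X=(A,\lambda)$ be a pair. By Prop.~\ref{prop:index} we have an equivariant isomorphism $\cT(G_X)\simeq\cJ_X^{\otimes2}\otimes\mf_A$. When $X$ is polarized we take the canonical one. A square root $\mf^{1/2}$ then defines an object of $\sG_{1/2}$ above $G_X$, with
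\[
\cV=\cJ_X\otimes\mf^{1/2}.
\]
This is a morphism of gerbes $S_{1/2}\to S\times_\sG\sG_{1/2}$ which is the identity on $\mu_2$, so it is an isomorphism. This proves the last assertion.

For general $\cL$ take $X=(A,\phi_\cL)$, so that $\cL_X=[2]^*\cL$. By \ref{ss:facts}(b), the invariants of $\widetilde{A[2]}$ in $\cJ_X$ are $R^i\pi_*\cL$. Taking invariants in the displayed formula finishes the proof.
\end{proof}

\begin{remark}
The group $G(\cL^4)$ cannot be replaced by $G(\cL^2)$ in any dimension. Over $\CC$, take $A=E\times A'$ with $E$ an elliptic curve, and let $\cL$ be an external product of symmetric ample sheaves of degree one. The automorphism $(-1,1)$ acts trivially on $G(\cL^2)$, by \ref{ss:facts}(c). It acts by $-1$ on $(\pi_*\cL)^{\otimes2}\otimes\mf_A$. So this line is not a functor of $G(\cL^2)$.
\end{remark}

\subsection{Analytic Theory}
Fix a type of polarization, and let $Y$ and $X$ be the complex pairs of this type with periods $\tau$ and $\tau'$. Let $h:\cJ_Y\to\cJ_X$ send $\vartheta_\varphi(z,\tau)$ to $\vartheta_\varphi(z',\tau')$. It intertwines the theta groups along a $1$-link $u$. The section $h^2\otimes dz'/dz$ of $\cN(u)$ is horizontal on $\mathfrak h_g\times\mathfrak h_g$ and equals $1$ on the diagonal. Hence
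\[
t(u)=h^2\otimes dz'/dz .
\]
It follows that, for ample $\cL$ over $\CC$, Thm.~\ref{thm:main} identifies $\cW(\cL)^\vee$ with the local system spanned by the sections $\vartheta_\varphi\otimes dz^{1/2}$. The monodromy of this local system is given by the classical transformation laws.

\subsection{Theta structures and determinants}
We finish by putting Thm.~\ref{thm:main} in the form \eqref{eq:cand}. Throughout, $A$ is polarizable and $\cL$ is as in the theorem.

Let $\Theta$ be a normalized, symmetric, non-degenerate sheaf of degree one on a polarizable abelian scheme. Then $\cW(\Theta)$ is invertible. Its square $\cM_\Theta$ descends to $S$, and depends only on the group scheme $G(\Theta^4)$ with its involution and level subgroup. The theorem gives
\[
(R^i\pi_*\Theta)^{-2}\simeq\cM_\Theta\otimes\mf .
\]
For ample $\Theta$ over $\ZZ[1/2,\sqrt{-1}]$, the sheaf $\cM_\Theta$ is thus isomorphic to the theta multiplier bundle, by \cite[Thm.~5.1]{C1}. Put $\mf_\Theta^{1/2}=\cW(\Theta)\otimes\mf^{1/2}$, which also descends to $S$.

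For a type $\delta=(d_1,\dots,d_g)$ with $d_1\mid\dots\mid d_g$, let $H=\prod\ZZ/d_j$ and $H^D=\prod\mu_{d_j}$. Let $G(\delta)=\GG_m\times H\times H^D$ be the Heisenberg group over $\ZZ$, with the involution $(a,z)\mapsto(a,-z)$. Let $\cV(\delta)$ be its Schr\"odinger representation on functions on $H$. A \emph{symmetric theta structure} is an isomorphism $G(\cL)\simeq G(\delta)$ respecting the involutions. It defines a descent $\Theta$ of $\cL$ to $A/H^D$, of degree one.

\begin{corollary}
Suppose that $\cL$ has a symmetric theta structure of type $\delta$, over an arbitrary base $S$. Then
\[
\cV(\delta)\otimes\mf_\Theta^{-1/2}\simeq R^i\pi_*\cL .
\]
If $4\mid d_1$, then $\mf_A$ has a square root $\cK$ on $S$ such that $\cV(\delta)\otimes\cK^{-1}\simeq R^i\pi_*\cL$. For ample $\cL$, the isomorphism $\cK^2\simeq\mf_A$ is canonical up to one sign depending only on $\delta$.
\end{corollary}

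\begin{proof}
By \ref{ss:facts}(a), $R^i\pi_*\cL=\cV(\delta)\otimes\cK^{-1}$ for an invertible sheaf $\cK$. The invariants of $H^D$ in $\cV(\delta)$ are spanned by the delta function at $0$. So $\cK^{-1}=R^i\pi_*\Theta$, and the first assertion is Thm.~\ref{thm:main} for $\Theta$.

Let $4\mid d_1$. Let $Y$ be the product of the Tate curves $\GG_m/x^{d_j\ZZ}$ over $\ZZ((x))$, the $j$-th one carrying $d_j/4$ times its principal polarization. Then $K_Y\simeq H\times H^D$ symplectically. These data are defined over a finitely generated subring of $\ZZ((x))$, and such a subring is faithfully flat over $\ZZ$. As in the proof of Lemma~\ref{lem:torsor}, the isomorphism lifts locally to a symmetric theta structure. Hence $G(\delta)$ is an object of $\sG$ over $\ZZ$.

Since $\Pic(\ZZ)=0$ and $\ZZ^\times=\{\pm1\}$, there is an equivariant isomorphism $\cT(G(\delta))\simeq\cV(\delta)^{\otimes2}$, unique up to sign. By Lemma~\ref{lem:recog}, applied locally, $\cL=\cL_X$ for a pair $X$. Prop.~\ref{prop:index} now gives an equivariant isomorphism
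\[
\cV(\delta)^{\otimes2}\simeq\cV(\delta)^{\otimes2}\otimes\cK^{-2}\otimes\mf_A ,
\]
that is, $\cK^2\simeq\mf_A$.
\end{proof}

In the ample case with $4\mid d_1$, the theta constants are sections of $\cK$. Their products in pairs are therefore modular forms of weight one, on the moduli stack of symmetric theta structures over all of $\Spec\ZZ$.

Finally, taking determinants in Thm.~\ref{thm:main} gives, for $\cL$ of degree $d$,
\[
(\det R^i\pi_*\cL)^2\otimes\mf_A^{\,d}\simeq(\det\cW(\cL))^{-2}.
\]
So the determinant bundle of \cite{FC}, \cite{Po1} and \cite{MR} is determined by the finite flat theta group $G(\cL^4)$, with its involution and level subgroup, in every characteristic and for every index.

\end{document}
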